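\documentclass[a4paper,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=2.6cm,top=2cm,right=2.4cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{define}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\e}{\epsilon}
\newcommand{\pv}{\mathrm{p.v.}\!}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\one}{\mathbf 1}
\begin{document}
\title{Sharp boundary regularity for singular problems\\ driven by the fractional $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $(-\Delta)^s_pu=K u^{-\gamma}$ in a bounded $C^{1,1}$ domain, where $K$ is comparable to $d^{-\delta}$ and $d$ is the distance to the boundary. For all $p>1$ and $0\le\delta<sp$ we prove uniqueness and find the exact boundary growth and global modulus of continuity of the solution. If $\delta+s\gamma<s$, we show that the optimal H\"older exponent of $u/d^s$ at the boundary is $\min\{s-\delta-s\gamma,\omega\}$, where $\omega=\omega(s,p)$ is determined by the complex zeros of an explicit function. We have $\omega=s$ for $p\le2$, whereas $\omega\sim\pi^4s/(3\log^3p)$ as $p\to\infty$. Thus the conjectured $C^{s-\e}$ regularity of $u/d^s$ holds for bounded nonnegative right-hand sides when $p\le2$, and fails for them when $p$ is large.
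\end{abstract}

\section{Introduction}
The subject of this paper is the boundary behavior of solutions to
\begin{equation*}
(P)\quad\left\{\begin{aligned}(-\Delta)^s_pu&=\frac{K(x)}{u^\gamma},\quad u>0&&\text{in }\Omega,\\ u&=0&&\text{in }\R^N\setminus\Omega.\end{aligned}\right.
\end{equation*}
Here $N\ge2$, $\Omega$ is a bounded $C^{1,1}$ domain, $0<s<1<p<\infty$, $\gamma>0$ and
$$(-\Delta)^s_pu(x)=2\,\pv\int_{\R^N}\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))}{|x-y|^{N+sp}}\,dy .$$
We set $d(x)=\operatorname{dist}(x,\R^N\setminus\Omega)$ and write $f\asymp g$ if $C^{-1}g\le f\le Cg$. The weight is measurable, with $K\asymp d^{-\delta}$ for some $\delta\in[0,sp)$. The relevant exponents are
$$\sigma=\delta+s\gamma,\qquad\alpha^\star=\frac{sp-\delta}{p-1+\gamma}.$$
Note that $\alpha^\star<s$ exactly when $\sigma>s$.

\subsection{State of the art}
The local theory of singular problems goes back to Crandall, Rabinowitz and Tartar \cite{CRT}. For the fractional Laplacian, Adimurthi, Giacomoni and Santra \cite{AGS} found the boundary growth through the Green function, including a logarithmic factor at $\sigma=s$. For general $p$, Canino, Montoro, Sciunzi and Squassina \cite{CMSS} solved $(P)$ for suitably integrable weights.

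Our starting point is the paper of Arora, Giacomoni and Warnault \cite{AGW}. They proved existence for $\delta<sp$, nonexistence for $\delta\ge sp$ and uniqueness for $\delta<1+s-\frac1p$. Their regularity theorem \cite[Theorem 1.4]{AGW} states that the minimal solution satisfies
$$cd^s\le u\le C_\e d^{s-\e}\quad\text{if }\sigma\le s,\qquad u\asymp d^{\alpha^\star}\quad\text{if }\sigma>s .$$
It also gives $u\in C^{s-\e}$, respectively $u\in C^{\alpha^\star}$, for $p\ge2$, and an unspecified exponent for $p<2$. The interior estimate needed for $p<2$ has since been proved by Garain and Lindgren \cite{GL}.

The finer question concerns the quotient $u/d^s$ when $(-\Delta)^s_pu=f$. For $p=2$ and bounded $f$ it belongs to $C^{s-\e}(\overline\Omega)$, by work of Ros-Oton and Serra \cite{RS1,RS2} and Grubb \cite{Gr}. For $p\neq2$ it is H\"older continuous with an undetermined exponent. This is due to Iannizzotto, Mosconi and Squassina \cite{IMS2} for $p>2$ and to Iannizzotto and Mosconi \cite{IM1} for $p<2$. The latter authors recently extended it to $f\in L^q$, $q>N/s$, again with an undetermined exponent \cite{IM2}. For $(P)$ this covers only $\sigma<s/N$. See also Nystr\"om \cite{Ny} for boundary Harnack inequalities. Finding the optimal exponent is Problem 3.5 in the survey \cite{I}, where its supremum is conjectured to be $s$ for bounded $f$ and every $p$.

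We treat the whole range $\sigma<s$ and determine the optimal exponent at the boundary. Our proof follows the blow-up and Liouville scheme of \cite{RS2}. We apply it to small perturbations of $(x_N)_+^s$, in the spirit of Savin \cite{Sa}. The new phenomenon is that for large $p$ the linearized equation has slowly decaying oscillating solutions, and these persist in the nonlinear problem.

\subsection{Function spaces and preliminaries}
We write $\cL=(-\Delta)^s_p$, $J(t)=|t|^{p-2}t$, $Du=u(x)-u(y)$, $d\nu_x=|x-y|^{-N-sp}dy$ and $d\nu=d\nu_x\,dx$. We also set
$$H=\{x_N>0\},\quad U(x)=(x_N)_+^s,\quad\Omega_\eta=\{0<d<\eta\},\quad c_N=\int_{\R^{N-1}}(1+|z|^2)^{-\frac{N+sp}2}dz.$$
The space $W^{s,p}_0(\Omega)$ consists of the functions in $W^{s,p}(\R^N)$ that vanish outside $\Omega$. By $\cL u=f$ in an open set $G$ we mean that $u\in W^{s,p}_{loc}(G)$, $\int|u|^{p-1}(1+|y|)^{-N-sp}dy<\infty$, and $\iint J(Du)D\phi\,d\nu=\int f\phi$ for all $\phi\in W^{s,p}(\R^N)$ with compact support in $G$. Inequalities are tested with $\phi\ge0$.

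\begin{define}[\cite{AGW}]
A weak solution of $(P)$ is a function $u\geq0$ such that $\cL u=Ku^{-\gamma}$ in $\Omega$, $\inf_Eu>0$ for all $E\Subset\Omega$, and $u^\theta\in W_0^{s,p}(\Omega)$ for some $\theta\ge1$.
\end{define}

We often use the elementary inequality
\begin{equation}\label{J}
0<\frac{J(b)-J(a)}{b-a}\le C(|a|+|b|)^{p-2},
\end{equation}
whose right side is at most $C|a|^{p-2}$ if $p\le2$. If $\tilde u=u$ in $G$, the definition gives the superposition formula (see \cite{IMS1})
\begin{equation}\label{sup}
\cL\tilde u-\cL u=2\int_{G^c}\big[J(u(x)-\tilde u(y))-J(u(x)-u(y))\big]d\nu_x\quad\text{in }G.
\end{equation}
Testing with $(u-v-\e)_+$ gives the following standard comparison principle.

\begin{Lem}\label{comp}
Let $G$ be bounded and open. Let $u,v$ be continuous on $\overline G$, with $u\le v$ in $\R^N\setminus G$ and $\cL u\le\cL v$ in $\{u>v\}$. Then $u\le v$.
\end{Lem}

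\subsection{Main results}
The first two theorems remove the restriction on $\delta$ and the loss of $\e$ in \cite{AGW}.

\begin{thm}\label{T1}
For every $\gamma>0$ and $\delta\in[0,sp)$, problem $(P)$ has exactly one weak solution. It is continuous in $\R^N$.
\end{thm}

\begin{thm}\label{T2}
The solution satisfies $u\asymp\Phi(d)$ in $\Omega$ and $|u(x)-u(y)|\le C\Phi(|x-y|)$ in $\R^N$, where
$$\Phi(t)=\begin{cases}t^s&\text{if }\sigma<s,\\ t^s\big(\log(2+1/t)\big)^{\frac1{p-1+\gamma}}&\text{if }\sigma=s,\\ t^{\alpha^\star}&\text{if }\sigma>s.\end{cases}$$
\end{thm}

So $u/d^s$ is bounded if and only if $\sigma<s$. To describe its regularity, define
\begin{equation}\label{mu}
\mu(z)=\int_0^1\frac{(1-t^s)^{p-2}}{(1-t)^{1+sp}}\,(1-t^{-z})(1-t^{1+z})\,t^{s-1}dt,\qquad-1<\re z<s,
\end{equation}
$$\omega=\omega(s,p)=\inf\Big(\{s\}\cup\{\re z:\ \mu(z)=0,\ 0<\re z<s\}\Big).$$

\begin{thm}\label{T3}
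We always have $\omega>0$. If $1<p\le2$, then $\omega=s$. For every $s\in(0,1)$,
$$\lim_{p\to\infty}\omega(s,p)\log^3p=\frac{\pi^4s}3 .$$
\end{thm}

Our main result applies to $(P)$ by Theorem \ref{T2}. We state it for any $\sigma\in[0,s)$, so as to include bounded right-hand sides.

\begin{thm}\label{T4}
Let $0\le\sigma<s$, and let $u\in C(\R^N)$ satisfy $u\asymp d^s$ in $\R^N$ and $|\cL u|\le Cd^{-\sigma}$ in $\Omega$. Let
$$0<\beta\le s-\sigma,\qquad\beta<\omega.$$
Then $q=u/d^s$ extends continuously to $\overline\Omega$, and
\begin{equation}\label{main}
|q(x)-q(z)|\le C|x-z|^\beta\qquad\text{for all }x\in\overline\Omega,\ z\in\partial\Omega.
\end{equation}
Moreover $q\in C^\beta(\overline\Omega)$ if $\beta<2-p(1-s)$, and $q\in C^{s\beta/(s+\beta)}(\overline\Omega)$ in all cases.
\end{thm}

Neither of the thresholds $s-\sigma$ and $\omega$ can be raised.

\begin{thm}\label{T5}
\begin{enumerate}
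\item[(i)] Let $u$ solve $(P)$ with $\sigma<s$. There is no $z\in\partial\Omega$ at which $q(x)-q(z)=o(|x-z|^{s-\sigma})$.
\item[(ii)] Let $\sigma\ge0$ and $\omega<s-\sigma$. There are a ball $\Omega$, a real $\xi\neq0$ and a continuous $u\asymp d^s$ such that $\cL u\asymp d^{-\sigma}$ in $\Omega$ and
$$u/d^s=1+d^{\,\omega}\cos(\xi\log d)+o(d^{\,\omega})\qquad\text{as }d\to0 .$$
If $\sigma=\delta+s\gamma$, this $u$ solves $(P)$ for a weight $K\asymp d^{-\delta}$.
\end{enumerate}
\end{thm}

If $0\le f\in L^\infty(\Omega)$ and $f\not\equiv0$, the solution $u_f\in W^{s,p}_0(\Omega)$ of $\cL u_f=f$ is continuous and $u_f\asymp d^s$, by \cite[Theorems 1.1, 4.4]{IMS1} and \cite[Theorem 2.6]{IMP}. Since $2-p(1-s)\ge2s$ for $p\le2$, the theorems above give the following.

\begin{cor}
Let $1<p\le2$. If $\sigma<s$, the solution of $(P)$ satisfies $u/d^s\in C^{s-\sigma}(\overline\Omega)$, and no larger exponent is possible. Also $u_f/d^s\in C^\beta(\overline\Omega)$ for all $\beta<s$ and $0\le f\in L^\infty(\Omega)$.

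In contrast, given $s$ and $\beta>0$, for all large $p$ there is $f\asymp1$ on a ball such that $u_f/d^s\notin C^\beta(\overline\Omega)$.
\end{cor}

\begin{remark}
We do not decide the endpoint $\beta=\omega$ in \eqref{main}, nor the exact set of $p>2$ for which $\omega=s$. When $\beta\ge2-p(1-s)$, we do not claim that the exponent $s\beta/(s+\beta)$ between two interior points is optimal. Solutions for which $u/d^s$ vanishes somewhere are not treated.
\end{remark}

\subsection{Layout of the paper}
Section \ref{S2} studies $\mu$ and constructs barriers. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S3}. Section \ref{S4} contains two Liouville theorems, and Section \ref{S5} justifies the linearization. Theorems \ref{T4} and \ref{T5} are proved in Sections \ref{S6} and \ref{S7}. Local estimates are collected in the Appendix.

\section{The symbol and the barrier functions}\label{S2}
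For functions on $\R$ that vanish on $(-\infty,0]$, and for $t>0$, put
$$\cI F(t)=\pv\int_\R\frac{J(F(t)-F(\tau))}{|t-\tau|^{1+sp}}d\tau,\qquad L_1v(t)=\pv\int_\R k(t,\tau)(v(t)-v(\tau))d\tau,$$
where $k(t,\tau)=|t^s-\tau_+^s|^{p-2}|t-\tau|^{-1-sp}$. By \cite[Section 3]{IMS1}, $\cI(t_+^s)=0$ and $\cL U=0$ in $H$. Thus $d\Lambda=J(1-\tau_+^s)|1-\tau|^{-1-sp}d\tau$ satisfies
\begin{equation}\label{Lam}
\pv\int d\Lambda=0,\qquad\Big|\pv\int\varphi\,d\Lambda\Big|\le C\|\varphi\|_{C^1[1/2,2]}+C\int_\R\frac{|\varphi(\tau)|}{(1+|\tau|)^{1+s}}d\tau.
\end{equation}
Define
$$\Theta_t[f](\tau)=\frac{f(t)-\tau_+^sf(t\tau)}{1-\tau_+^s},\qquad\cA f(t)=\pv\int\Theta_t[f]\,d\Lambda=\pv\int_0^\infty k(1,\tau)\tau^s(f(t)-f(t\tau))d\tau.$$
By scaling, if $F=t_+^sQ$ is increasing,
\begin{equation}\label{IF}
\cI F(t)=t^{-s}\,\pv\int\Theta_t[Q]^{p-1}d\Lambda .
\end{equation}
Scaling and the substitution $\tau\mapsto1/\tau$ on $(1,\infty)$ also give
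\begin{equation}\label{sym}
L_1(t_+^sf)=t^{-s}\cA f,\qquad\cA(t^z)=\mu(z)t^z .
\end{equation}

\begin{Lem}\label{symbol}
We have $\mu>0$ on $(-1,0)$, $\mu<0$ on $(0,s)$ and $\mu'(0)<0$. The only zero of $\mu$ with $-1<\re z\le0$ is $z=0$. If $\re z$ stays in a compact subset of $(-1,s)$, then $\re\mu(z)\ge c>0$ for large $|\im z|$.
\end{Lem}
\begin{proof}
The signs are read from \eqref{mu}. The second claim follows from
\begin{equation}\label{remu}
\re\mu(a+ib)=\mu(a)+\int_0^\infty k(1,\tau)\tau^{s+a}(1-\cos(b\log\tau))d\tau.
\end{equation}
Let $S_\e=\{\tau>0:|\tau-1|>\e\}$. For small $\e$ we have, locally uniformly in $a$,
\begin{equation}\label{star}
\mu(a)+\int_{S_\e}k(1,\tau)\tau^{s+a}d\tau=\int_{S_\e}k(1,\tau)\tau^sd\tau+O(\e^{p(1-s)})\ge2c>0.
\end{equation}
For the last claim, restrict the integral in \eqref{remu} to $S_\e$ and use the Riemann--Lebesgue lemma.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T3}.}
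By Lemma \ref{symbol}, $\mu$ has finitely many zeros in each closed substrip. Hence $\omega>0$, and if $\omega<s$ there is a nonreal zero with real part $\omega$.

Let $p\le2$, $0<a<s$ and $b>0$. With $t=e^{-r}$,
$$\im\mu(a+ib)=-\int_0^\infty g(r)\sin(br)\,dr,\qquad g(r)=(1-t^s)^{p-2}(1-t)^{-sp}\,t^{s-a}\,\frac{1-t^{1+2a}}{1-t}.$$
Each factor is nondecreasing in $t$. So $g$ decreases strictly to $0$, and $rg(r)$ is integrable at $0$. The sine integral is therefore positive, and $\omega=s$.

Now let $p\to\infty$. The substitution $y=pt^s$ gives
$$sp\,\mu(s\zeta)=\int_0^pk(1,t)\big(1-(p/y)^\zeta\big)(1-t^{1+s\zeta})\,dy .$$
For $y\le\log^2p$ we have $k(1,t)=e^{-y}(1+O(p^{-c}))$ with $c=c(s)>0$. Moreover $k(1,t)=\phi(t)^{p-2}(1-t)^{-1-2s}$, where $\phi(t)=(1-t^s)(1-t)^{-s}$ satisfies $\phi\le e^{-ct^s}$ and $\phi\le(1-t)^{1-s}$. So $k(1,t)\le Ce^{-cy}$ on $(0,p)$. After decreasing $c$, we obtain
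\begin{equation}\label{gam}
sp\,\mu(s\zeta)=1-p^\zeta\,\Gamma(1-\zeta)+O(p^{-c})\quad\text{uniformly for }|\re\zeta|\le1/\log p.
\end{equation}
In particular $sp\,\mu(s\lambda/\log p)\to1-e^\lambda$ locally uniformly in $|\re\lambda|<1$. By Hurwitz's theorem, $\mu(s\,\cdot)$ has a zero $\zeta_p=(2\pi i+o(1))/\log p$. Its real part is positive by Lemma \ref{symbol}, so $\omega=o(1/\log p)$.

Take any family of zeros $\zeta=a+ib$ with $0<a=o(1/\log p)$. Hurwitz's theorem gives $|b|\log p\ge2\pi-o(1)$. By \eqref{gam}, $|\Gamma(1-\zeta)|\to1$. Since $|\Gamma(1-a-ib)|$ decreases strictly in $|b|$, this forces $b\to0$. Taking moduli in \eqref{gam} and using $|\Gamma(1-ib)|^2=\pi b/\sinh\pi b$, we find
$$a(\log p+O(1))=\tfrac{\pi^2}{12}b^2(1+o(1))+O(p^{-c}).$$
Thus $a\log^3p\ge\pi^4/3-o(1)$, with asymptotic equality for $\zeta_p$. \qed

\medskip
The next lemma is a variant of the change of variables in \cite{IMS1,AGW}. Let $F$ be continuous and nondecreasing, zero on $(-\infty,0]$ and $C^2$ on $(0,\infty)$, with $F(t)\le C(1+t^s)$. Put
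$$E_F(t)=\int_0^\infty\big(F(t+2r)-F(t-2r)\big)^{p-1}\min\{1,r\}\,r^{-1-sp}dr.$$

\begin{Lem}\label{curv}
Suppose that $|\nabla\psi-e_N|\le\frac12$ and $|\nabla\psi(x)-\nabla\psi(y)|\le\lambda\min\{1,|x-y|\}$ in $\R^N$. Then
\begin{equation}\label{curv1}
\big|\cL(F(\psi))-2c_N|\nabla\psi|^{sp}(\cI F)(\psi)\big|\le C\lambda E_F(\psi)\quad\text{in }\{\psi>0\}.
\end{equation}
Moreover, for small $\eta$,
\begin{equation}\label{curv2}
\big|\cL(F(d))-2c_N(\cI F)(d)\big|\le C(1+E_F(d))\quad\text{in }\Omega_\eta.
\end{equation}
\end{Lem}
\begin{proof}
Fix $x$ and let $l$ be the tangent affine function of $\psi$ at $x$. The map $y\mapsto z=y+\frac{\psi(y)-l(y)}{\partial_N\psi(x)}e_N$ is a bi-Lipschitz bijection with universal constants. It satisfies $l(z)=\psi(y)$ and
$$|x-y|^{-N-sp}dy=\big(1+O(\lambda\min\{1,|x-z|\})\big)|x-z|^{-N-sp}dz .$$
Use it in the integral defining $\cL(F(\psi))(x)$, restricted to $|\psi(y)-\psi(x)|>\e$. As $\e\to0$, the main term tends to $2c_N|\nabla\psi|^{sp}(\cI F)(\psi)$. The error converges absolutely and is at most $C\lambda E_F(\psi)$. The convergence is locally uniform and the truncation is symmetric in $(x,y)$, so the limit equals $\cL(F(\psi))$ weakly. This proves \eqref{curv1}.

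After a rotation and a cut-off, the signed distance to $\partial\Omega$ agrees with such a $\psi$ near any given boundary point. Now \eqref{curv2} follows from \eqref{sup} and a finite covering.
\end{proof}

For $0<a<s$ we have $\cI(t_+^a)=c_at^{a(p-1)-sp}$ with $c_a>0$, by homogeneity and \cite[Theorem 3.1]{AGW}. For this profile $E_F(t)\le C(t^{a(p-1)-sp+1}+|\log t|)$ near $0$. Hence
\begin{equation}\label{pow}
\cL(d^a)\asymp d^{a(p-1)-sp}\quad\text{in }\Omega_\eta,\ \eta=\eta(a)>0.
\end{equation}

\begin{pro}\label{bar}
There is an increasing $F$, with $F\asymp\Phi$ on bounded intervals, such that $\cL(F(d))\asymp d^{-\delta}F(d)^{-\gamma}$ in some $\Omega_\eta$.
\end{pro}
\begin{proof}
For $\sigma>s$ use \eqref{pow} with $a=\alpha^\star$. Otherwise put $b=s-\sigma$, $\kappa=1/(p-1+\gamma)$ and $F=t_+^sQ$, where
$$Q=\frac1{1+t^b},\ \ \e_t=t^b\ \ \text{ if }\sigma<s,\qquad Q=\log^\kappa\Big(M+\frac1t\Big),\ \ \e_t=\frac1{|\log t|}\ \ \text{ if }\sigma=s.$$
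With $\log M>\kappa/s$, the function $F$ increases and $Q$ decreases. So $\Theta_t[Q]=Q(t)(1+\theta_t)$, where
$$\theta_t(\tau)=\frac{\tau_+^s}{1-\tau_+^s}\Big(1-\frac{Q(t\tau)}{Q(t)}\Big)\in[-1,0].$$
As $t\to0$, the last factor divided by $\e_t$ tends in $C^2_{loc}(0,\infty)$ to $\tau^b-1$, respectively $\kappa\log\tau$. Also $|\theta_t|/\e_t$ is bounded by $C(1+\tau_+)^b$, respectively $C\log(2+\tau_+)$. By \eqref{Lam}, \eqref{IF} and dominated convergence,
$$\frac{t^s\,\cI F(t)}{(p-1)Q(t)^{p-1}\e_t}\longrightarrow-\mu(b)>0,\quad\text{respectively}\quad-\kappa\mu'(0)>0.$$
In both cases $\cI F\asymp t^{-\delta}F^{-\gamma}\to\infty$ as $t\to0$. Since $F$ is locally $C^a$ for every $a<s$, the function $E_F$ is bounded near $0$. We conclude by \eqref{curv2}.
\end{proof}

\section{Uniqueness and H\"older regularity}\label{S3}
\noindent\textbf{Proof of Theorem \ref{T1}.}
Existence is \cite[Theorem 1.2]{AGW} for $\delta>0$ and \cite[Theorems 3.2, 3.6]{CMSS} for $\delta=0$. Any weak solution $u$ is continuous in $\Omega$ by Proposition \ref{int}. We show that it tends to $0$ at $\partial\Omega$. Uniqueness then follows from Lemma \ref{comp}.

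Fix $\e>0$. The function $v=(u-\e)_+$ is a Lipschitz function of $u^\theta$, so $v\in W^{s,p}_0(\Omega)$. Let $f=Ku^{-\gamma}\one_{\{u>\e\}}$. Since $\delta<sp$,
$$(d^sf)^{\frac p{p-1}}\le C_\e d^{-sp}\one_{\{u>\e\}}\le C_\e d^{-sp}u^{\theta p}.$$
By Hardy's inequality the right side is integrable. By the same inequality, $f$ belongs to the dual of $W^{s,p}_0(\Omega)$, and $\min\{f,n\}\to f$ there.

Test the equation with $\phi\,h_j(u)$, where $0\le\phi\in C_c^\infty(\Omega)$ and $h_j(t)=\min\{1,j(t-\e)_+\}$. The integrand $J(Du)D(\phi h_j(u))$ is bounded below by the integrable function $-|J(Du)D\phi|$. Its pointwise limit is at least $J(Dv)D\phi$. By Fatou's lemma $\cL v\le f$, and by density this holds against all nonnegative elements of $W_0^{s,p}(\Omega)$.

Let $y,y_n\in W^{s,p}_0(\Omega)$ solve $\cL y=f$ and $\cL y_n=\min\{f,n\}$. Testing with $(v-y)_+$ gives $v\le y$, and $y_n\to y$ in $W^{s,p}_0(\Omega)$ by uniform convexity. The $y_n$ are continuous in $\R^N$ \cite[Theorem 1.1]{IMS1}, and uniformly bounded on $\Omega\setminus\Omega_\eta$ by Proposition \ref{int}. Choose $a\in(0,s)$ with $sp-a(p-1)\ge\delta$. By \eqref{pow} and Lemma \ref{comp}, $y_n\le C_\e d^a$. Thus $u\le\e+C_\e d^a$ for every $\e>0$. \qed

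\medskip
\noindent\textbf{Proof of Theorem \ref{T2}.}
Take $F,\eta$ from Proposition \ref{bar}. For large $C$, the functions $C^{-1}F(d)$ and $CF(d)$ are a subsolution and a supersolution in $\Omega_\eta$, and they enclose $u$ outside $\Omega_\eta$. Lemma \ref{comp} gives $u\asymp\Phi(d)$. Since $\Phi(d)\ge cd^{\alpha^\star}$, we have
\begin{equation}\label{two}
0\le u\le C\Phi(d),\qquad|\cL u|\le Cd^{-sp}\Phi(d)^{p-1}.
\end{equation}
The function $\Phi(t)/t^s$ is nonincreasing, and $\Phi$ is comparable to an increasing function. Put $R=d(x)/4$. If $|x-y|\ge R$, the estimate for $|u(x)-u(y)|$ follows from \eqref{two}. Otherwise note that $u(z)\le C\Phi(R)(1+|z-x|/R)^s$ for all $z$. Proposition \ref{int} with $\theta=s$ gives
$$|u(x)-u(y)|\le C\Phi(R)(|x-y|/R)^s\le C\Phi(|x-y|).$$
This completes the proof. \qed

\medskip
The last argument uses only \eqref{two}. So $u\in C^s(\R^N)$ also under the hypotheses of Theorem \ref{T4}.

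\section{Liouville theorems}\label{S4}
The first result uses the barrier and superposition technique of \cite{IMS2,IM1}.

\begin{Lem}\label{NL}
If $v\in C(\R^N)$, $v\asymp U$ and $\cL v=0$ in $H$, then $v=cU$.
\end{Lem}
\begin{proof}
Let $a_-$ and $a_+$ be the infimum and supremum of $v/U$ in $H$, and suppose $a=(a_+-a_-)/2>0$. Put $v_R=R^{-s}v(R\,\cdot)$. One of the inequalities $v_R\ge(a_-+a)U$ and $v_R\le(a_+-a)U$ holds on a set $E\subset B_1(4e_N)$ with $|E|\ge|B_1|/2$.

Take $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$. In the first case let $\phi=a_-(1+\lambda\chi)^sU+aU\one_E$. By \eqref{curv1} with $\psi=x_N(1+\lambda\chi)$, and by \eqref{sup}, we have $\cL\phi\le C\lambda-c$ in $H\cap B_2$. Here $c,C>0$ do not depend on $R$. Fix $\lambda>0$ so small that this is negative. Lemma \ref{comp} gives $v_R\ge\phi$, so $v\ge a_-(1+\lambda)^sU$ in $B_R$.

In the second case, the function $a_+(1-\lambda\chi)^sU-aU\one_E$ gives $v\le a_+(1-\lambda)^sU$ in $B_R$. One case occurs for arbitrarily large $R$. This contradicts the definition of $a_\pm$.
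\end{proof}

For an increasing function $V$ of $x_N$ we set
$$L_Vw(x)=\pv\int|DV|^{p-2}Dw\,d\nu_x .$$
This is defined where $V,w$ are $C^2$ and $V'>0$, for $w$ of suitable growth. Distributional solutions of $L_Vw=0$ are defined by $\int wL_V\phi=0$ for test functions $\phi$. The order of $L_V$ is
$$m=2-p(1-s).$$
It may be zero or negative, so we avoid elliptic estimates for $L_U$.

\begin{pro}\label{LL}
Let $0<\beta<\omega$ and $\Psi(t)=t_+^{s/2}+t_+^{s+\beta}$. Suppose that $L_Uw=0$ in $H$ in the sense of distributions, and that for all $h\in\partial H$ and a.e.\ $x=(x',x_N)\in\R^N$,
\begin{equation}\label{gr}
|w(x)|\le C\Psi(x_N)(1+|x'|)^\beta,\qquad|w(x+h)-w(x)|\le C\Psi(x_N)(1+|h|)^\beta.
\end{equation}
Then $w=cU$.
\end{pro}
\begin{proof}
The equation is invariant under $x\mapsto\lambda x+h$ for $\lambda>0$, $h\in\partial H$. Average $w(\lambda x+h)$ against a smooth compactly supported approximate identity at $(\lambda,h)=(1,0)$. It suffices to treat these averages. So we may assume that $w$ is smooth in $H$, that its derivatives grow polynomially in $x'$ locally uniformly in $x_N$, and that $|(t\partial_t)^jw(0,t)|\le C_j\Psi(t)$ for all $j$.

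\smallskip\noindent\textbf{Step 1: $w$ depends only on $x_N$.}
Let $\varphi$ be a real Schwartz function with $\hat\varphi\in C_c^\infty(\R^{N-1}\setminus\{0\})$, and let $v=\varphi*w$ be the convolution in $x'$. Then $L_Uv=0$ pointwise. Since $\int\varphi=0$, \eqref{gr} gives $|v|\le C\Psi(x_N)$. We show that $v=0$.

With the probability densities $P_r(y')=c_N^{-1}r^{1+sp}(r^2+|y'|^2)^{-(N+sp)/2}$,
$$L_Uv(x',t)=c_N\,\pv\int_\R k(t,\tau)\big[v(x',t)-(P_{|t-\tau|}*v(\cdot,\tau))(x')\big]d\tau.$$
We have $v=\tilde\varphi*v$ for some Schwartz function $\tilde\varphi$ of mean zero, and $\|P_r*\tilde\varphi\|_1\le R_0/r$ for some $R_0$. Therefore
\begin{equation}\label{damp}
\|P_r*v(\cdot,\tau)\|_\infty\le\vartheta(r)\|v(\cdot,\tau)\|_\infty,\qquad\vartheta(r)=\min\{1,R_0/r\}.
\end{equation}
Define
$$\mathcal MZ(t)=L_1Z(t)+\int_0^\infty k(t,\tau)\big(1-\vartheta(|t-\tau|)\big)Z(\tau)d\tau,$$
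and fix $a\in(\beta,s)$. By scaling, \eqref{star} and monotone convergence, $\mathcal M(t_+^{s+a})>0$ for large $t$. For all $t>0$ we have $\mathcal M(t_+^{s+a})\ge\mu(a)t^{a-s}$ and $\mathcal M(t_+^{s/4})\ge\mu(-3s/4)t^{-7s/4}>0$. Hence $Z=t_+^{s+a}+Bt_+^{s/4}$ satisfies $\mathcal MZ>0$ on $(0,\infty)$ when $B$ is large.

Suppose that $A=\sup_Hv/Z>0$, and put $g=AZ-v\ge0$. Since $\Psi/Z\to0$ at $0$ and at $\infty$, there are points $x^j$, with heights in a compact subset of $(0,\infty)$, such that $g(x^j)<1/j$. Fix a bump function $0\le\chi\le1$ of small support with $\chi(0)=1$. The function $g-\frac1j\chi(\cdot-x^j)$ has a negative global minimum at a point $y^j$ near $x^j$, and $g(y^j)\le1/j$. Let $t_j$ be the height of $y^j$.

By minimality, the slab $|y_N-t_j|\le R_0$ contributes at most $C/j$ to $L_Ug(y^j)$. Outside the slab, \eqref{damp} gives $P_r*g(\cdot,\tau)\ge A(1-\vartheta(r))Z(\tau)$. Since $L_Ug=c_NAL_1Z$, we get $c_NA\,\mathcal MZ(t_j)\le C/j$. This is impossible for large $j$, as $\mathcal MZ$ is continuous and positive. The same argument applies to $-v$, so $v=0$.

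Thus the Fourier transform of $w(\cdot,t)$ is supported at the origin. So $w(\cdot,t)$ is a polynomial, and it is constant because $\beta<1$.

\smallskip\noindent\textbf{Step 2: the one-dimensional problem.}
Write $w=t^sf(t)$, so that $\cA f=0$. With a smooth cut-off, split $f=f_++f_-$, where $f_+$ vanishes near $0$ and $f_-$ vanishes near $\infty$. Let $X_a$ be the class of functions $\phi$ with $|(t\partial_t)^j\phi|\le C_jt^a$ on $(0,\infty)$ for all $j$. The operator $\cA$ preserves $X_a$ for $-1<a<s$. We have $f_+\in X_a$ for $a\ge\beta$, and $f_-\in X_a$ for $a\le-s/2$.

Hence $g=\cA f_+=-\cA f_-$ lies in $X_a$ for all $a\in(-1,s)$. Its Mellin transform $\hat g(z)=\int_0^\infty g(t)t^{-z-1}dt$ is holomorphic in $-1<\re z<s$ and decays rapidly in closed substrips. Choose $a_+\in(\beta,\omega)$ and $a_-=-3s/4$. By \eqref{sym}, $\hat g=\pm\mu\hat f_\pm$ on $\re z=a_\pm$. In the strip $a_-\le\re z\le a_+$, the function $1/\mu$ is bounded at infinity and has only a simple pole at $0$. Mellin inversion gives
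$$f(t)=\frac1{2\pi i}\Big(\int_{\re z=a_+}-\int_{\re z=a_-}\Big)\frac{\hat g(z)}{\mu(z)}t^zdz=\frac{\hat g(0)}{\mu'(0)}.$$
So $f$ is constant.
\end{proof}

\section{Linearization}\label{S5}
We linearize in two settings, one for the boundary and one for the interior.
\begin{enumerate}
\item[(B)] $G=H$ and $V_n=V=U$. We call $w$ admissible if $|w|\le C(1+|x|)^{s+\beta}\one_H$ for some $\beta<s$.
\item[(I)] $m>0$, $G=\R^N$, $V=x_N$ and $V_n=U_{\ell_n}$ with $\ell_n\to0$, where $U_\ell(x)=(U(e_N+\ell x)-1)/(s\ell)$. We call $w$ admissible if $|w|\le C(1+|x|)^\beta$ for some $\beta<m$.
\end{enumerate}
In both, $V_n\to V$ in $C^3_{loc}(G)$ and $\cL V_n=0$ locally in $G$. Here and below, statements on compact sets are understood for large $n$.

\begin{pro}\label{lin}
Let $\e_n\to0^+$ and $u_n=V_n+\e_nw_n$, with $\cL u_n=\e_ng_n$ locally in $G$. Assume that $g_n\to g$ weakly$^*$ in $L^\infty_{loc}(G)$, and that $w_n\to w$ weakly$^*$ in $L^\infty_{loc}(\R^N)$ with $w$ admissible. Assume also that for every $E\Subset G$,
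\begin{equation}\label{T}
\lim_{R\to\infty}\limsup_{n\to\infty}\ \sup_{x\in E}\frac1{\e_n}\int_{|y|>R}|J(Du_n)-J(DV_n)|\,d\nu_x=0.
\end{equation}
\begin{enumerate}
\item[(a)] Then $2(p-1)L_Vw=g$ in $G$ in the sense of distributions.
\item[(b)] If $g_n\to0$ locally uniformly and $w\in C^2(G)$, then $w_n\to w$ locally uniformly in $G$.
\end{enumerate}
\end{pro}
\begin{proof}
Put $a_n(x,y)=\int_0^1J'(DV_n+t\e_nDw_n)dt$, so that
\begin{equation}\label{weak}
\iint a_n\,Dw_n\,D\phi\,d\nu=\int g_n\phi.
\end{equation}
For $x\in E$ and $|y|\le R$ we have $|DV_n|\asymp|x_N-y_N|$. Hence $a_n\le C(1+|x_N-y_N|^{p-2})$ by \eqref{J}. By Vitali's theorem, with $a=(p-1)|DV|^{p-2}$,
\begin{equation}\label{an}
a_n(x_n,\cdot)\to a(x,\cdot)\ \text{ in }L^1(B_R)\quad\text{whenever }x_n\to x\in G.
\end{equation}
By Lemma \ref{hol}, $u_n$ is bounded in $C^s_{loc}(G)$. So near the diagonal $a_n\le C|x-y|^{s(p-2)}$ if $p\ge2$, and $a_n\le C|x_N-y_N|^{p-2}$ if $p<2$. In both cases, for small $r$,
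\begin{equation}\label{near}
\sup_{x\in E}\int_{B_r(x)}a_n|x-y|^2d\nu_x\le Cr^{1-s}.
\end{equation}

(a) Let $\phi\in C_c^\infty(G)$, and let $\chi\in C_c^\infty(G)$ equal $1$ near its support. Test \eqref{weak} with $\chi^2w_n$ and use
$$Dw_n\,D(\chi^2w_n)=(D(\chi w_n))^2-w_n(x)w_n(y)(D\chi)^2.$$
For a fixed small $r_0$, the pairs with $|x-y|\ge r_0$ contribute $O(1)$ by \eqref{T} and the bound on $a_n$. With \eqref{near} we get $\iint_{|x-y|<r_0}a_n(D(\chi w_n))^2d\nu\le C$. By the Cauchy--Schwarz inequality and \eqref{near}, for small $r$,
$$\Big|\iint_{|x-y|<r}a_nDw_nD\phi\,d\nu\Big|\le Cr^{(1-s)/2}.$$
By \eqref{T}, \eqref{an} and weak$^*$ convergence, the rest of the left side of \eqref{weak} tends to
$$\iint_{|x-y|\ge r}a\,Dw\,D\phi\,d\nu=2\int w(x)\int_{B_r(x)^c}a\,D\phi\,d\nu_x\,dx.$$
Letting $r\to0$ proves (a).

(b) By (a), $L_Vw=0$ pointwise. Suppose that along a subsequence $(w_n-w)(x_n)\ge2c_0>0$ with $x_n\to x_0\in G$; the opposite sign is treated symmetrically. Fix $B_{2r_0}(x_0)\Subset G$ and put $\psi=w+M|x-x_0|^2$. For large fixed $M$, the maximum of $w_n-\psi$ over $\overline B_{2r_0}(x_0)$ is attained at some $y_n\in B_{r_0}(x_0)$. We may assume that $y_n\to\bar y$ and $w_n(y_n)\to W\ge w(\bar y)+c_0$.

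Up to a constant, $V_n+\e_n\psi$ touches $u_n$ from above at $y_n$. Apply Lemma \ref{test}(iii), subtract $\cL V_n(y_n)=0$, and use Lemma \ref{test}(ii). For $r<r_0$ this gives
$$\int_{B_r(y_n)^c}a_n(y_n,y)\big(w_n(y_n)-w_n(y)\big)d\nu_{y_n}\le Cr^{p(1-s)}+o(1).$$
By \eqref{T} and \eqref{an} we can pass to the limit:
$$c_0\int_{B_r(\bar y)^c}a(\bar y,y)\,d\nu_{\bar y}+\int_{B_r(\bar y)^c}a(\bar y,y)\big(w(\bar y)-w(y)\big)d\nu_{\bar y}\le Cr^{p(1-s)}.$$
As $r\to0$, the second integral tends to $(p-1)L_Vw(\bar y)=0$. The first is positive and increasing, a contradiction.
\end{proof}

We shall apply this to functions satisfying, with $0<\beta<s$ and $0<\e\le1$,
\begin{equation}\label{class}
v=U+\e w,\qquad|w|\le M(1+|x|)^{s+\beta}\one_H,\qquad|v|\le M(1+|x|)^s .
\end{equation}
Let $x\in E\Subset H$. By \eqref{J}, $\e^{-1}|J(Dv)-J(DU)|$ is at most $C$ for $y\notin H$. For $y\in H$ it is at most
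$$C(1+|y|)^{s+\beta}\big(|DU|^{p-2}+(1+|y|)^{s(p-2)}\big).$$
Since $p-2>-1$, we have $\int_{H\cap B_R(x)}|DU|^{p-2}dy\le CR^{N+s(p-2)}$ for $R\ge\frac18$. Summing over dyadic annuli gives
\begin{equation}\label{tail}
\int_{B_R(x)^c}|J(Dv)-J(DU)|\,d\nu_x\le C\e R^{\beta-s}\qquad(x\in E,\ R\ge\tfrac18).
\end{equation}
In particular, \eqref{class} with fixed $M$ implies \eqref{T} in setting (B).

\begin{pro}\label{inner}
Let $0<\beta<\min\{s,m\}$. If $v$ satisfies \eqref{class} and $|\cL v|\le M\e$ in $B_{3/4}(e_N)$, then $|w(x)-w(e_N)|\le C|x-e_N|^\beta$ in $B_{1/4}(e_N)$, with $C$ independent of $v$ and $\e$.
\end{pro}
\begin{proof}
Put $S(\ell)=\sup_{B_\ell(e_N)}|w-w(e_N)|$. For $A\ge1$ let $\ell_A=(A^2\e)^{1/(1-\beta)}$. Suppose that $\ell_A\le\ell\le\frac1{16}$ and $S(r)\le Ar^\beta$ on $[\ell,\frac14]$. Then
$$\tilde v(x):=\frac{v(e_N+\ell x)-v(e_N)}{s\ell}=U_\ell+\tilde\e\tilde w,\qquad\tilde w(x)=\frac{w(e_N+\ell x)-w(e_N)}{A\ell^\beta},\qquad\tilde\e=\frac{\e A\ell^{\beta-1}}s\le\frac1{sA}.$$
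In $B_{1/(4\ell)}$ we have $|\tilde w|\le(1+|x|)^\beta$ and $|\cL\tilde v|\le C\tilde\e\ell^{m-\beta}$. For $R\ge1$ and $|x|\le\min\{R/2,1/(8\ell)\}$,
\begin{equation}\label{tail2}
\frac1{\tilde\e}\int_{|y|>R}|J(D\tilde v)-J(DU_\ell)|\,d\nu_x\le C(R^{\beta-m}+\ell^{m-\beta}).
\end{equation}
Indeed, for $R<|y|<1/(4\ell)$, \eqref{J} bounds the integrand by $C\tilde\e|y|^\beta(|x_N-y_N|^{p-2}+|y|^{p-2})$. The remaining part is \eqref{tail}, rescaled.

We claim that there is $A$, independent of $v$ and $\e$, such that $S(r)\le Ar^\beta$ whenever $\ell_A\le r\le\frac14$. Otherwise take a counterexample for each $A=n$, and let $\ell_n$ be the largest $r\le\frac14$ with $S(r)=nr^\beta$. Then $\ell_n\to0$, since $S$ is bounded. By \eqref{tail2}, Proposition \ref{lin} applies in setting (I) to a subsequence of the rescaled functions.

The weak$^*$ limit of $\tilde w_n$ is an entire solution for the symmetric stable operator with kernel $|z_N/|z||^{p-2}|z|^{-N-m}$. By \cite[Theorem 2.1]{RS2}, a distributional solution of growth $\beta<m$ is a polynomial of degree at most $\beta$. So the limit is constant, and the convergence is locally uniform by Proposition \ref{lin}(b). This contradicts $\tilde w_n(0)=0$ and $\sup_{B_1}|\tilde w_n|=1$, and proves the claim.

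Fix this $A$. If $\ell_A>\frac1{16}$, then $\e\ge c$ and Proposition \ref{int} suffices. Otherwise rescale with $\ell=\ell_A$, so that $\tilde\e=1/(sA)$. By \eqref{tail2} and Lemma \ref{hol}, $[\tilde v]_{C^s(B_1)}\le C$. Thus $|\tilde w(x)|\le C|x|^s\le C|x|^\beta$ in $B_1$, which covers the radii $r\le\ell_A$.
\end{proof}

\section{Fine boundary regularity}\label{S6}
Let $u$ be as in Theorem \ref{T4}. Given a boundary point, choose coordinates in which it is the origin and the inner normal is $e_N$. Put $d_\rho(x)=d(\rho x)/\rho$. The interior and exterior ball conditions give
\begin{equation}\label{flat}
|d_\rho^s-U|\le C|x|^s\min\{1,\rho|x|\}^s,\qquad\{d_\rho>0\}\setminus H\subset\{|x_N|\le C\rho|x|^2\}.
\end{equation}
For $q_0\in[\inf q,\sup q]$ let
$$u_\rho(x)=\frac{u(\rho x)}{q_0\rho^s}\one_H(x).$$
By \eqref{sup} and \eqref{flat}, the factor $\one_H$ changes $\cL u_\rho$ on $E\Subset H$ by at most $C\int_0^\infty\min\{1,\rho r\}(1+r)^{-1-s}dr\le C\rho^s$. So for small $\rho$,
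\begin{equation}\label{res}
\cL u_\rho=q_0^{1-p}\rho^s(\cL u)(\rho\,\cdot)+O(\rho^s)=O(\rho^{s-\sigma})\quad\text{on }E.
\end{equation}
Now let $\beta<s$ and $\rho^\beta\le\e\le1$, and suppose that
\begin{equation}\label{Q}
Q:=\frac{q(\rho\,\cdot)-q_0}{q_0\e}\quad\text{satisfies}\quad|Q|\le C\big(d_\rho^{-s/2}+(1+|x|)^\beta\big)\ \text{ in }\{d_\rho>0\}.
\end{equation}
Then \eqref{flat} shows that $u_\rho=U+\e w$ satisfies \eqref{class}, with $M$ independent of $\rho$ and $\e$, and that
\begin{equation}\label{wQ}
w=d_\rho^sQ+O(\rho^s/\e)\quad\text{on bounded subsets of }H.
\end{equation}

\noindent\textbf{Proof of Theorem \ref{T4}.}
Fix $r_0$ smaller than half the width of a tubular neighborhood of $\partial\Omega$. For $0<\rho\le r_0$ put
$$S(\rho)=\sup\big\{|q(x)-q(y)|:\ d(x),d(y)\in[\rho,2\rho],\ |x-y|\le3\rho\big\}.$$
If we rescale by a small $\rho$ at the boundary point nearest to $x$, such a pair lands in a fixed compact subset of $H$.

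\smallskip\noindent\textbf{Step 1: $S(\rho)\to0$ as $\rho\to0$.}
Let $\rho_n\to0$ and $v_n=\rho_n^{-s}u(\rho_n\cdot)$, centered at arbitrary boundary points. The seminorms $[v_n]_{C^s(\R^N)}$ are bounded. By Proposition \ref{int}, $v_n$ is also bounded in $C^\theta_{loc}(H)$ for some $\theta>s$. So a subsequence converges locally uniformly to some $v\in W^{s,p}_{loc}(H)$ with $v\asymp U$. Since $|J(Dv_n)|\le C|x-y|^{s(p-1)}$, dominated convergence gives $\cL v=0$ in $H$. By Lemma \ref{NL}, $q(\rho_n\cdot)$ tends to a constant locally uniformly in $H$. This proves the claim.

\smallskip\noindent\textbf{Step 2: a chain estimate.}
For $\eta\ge0$ let $h_\eta(\rho)=\rho^\beta+\eta\rho^{-s/2}$. If $S\le Ah_\eta$ with $A\ge1$, then for $x,y\in\Omega$,
\begin{equation}\label{chain}
|q(x)-q(y)|\le CA\big(h_\eta(d(x))+h_\eta(d(y))+h_\eta(R)\big),\qquad R=|x-y|+d(x)+d(y),
\end{equation}
with $C$ independent of $\eta$ and $A$. For $R>r_0$ this holds because $q$ is bounded. Otherwise move $x$ and $y$ along the inner normals, in dyadic steps, to distance $R$ from $\partial\Omega$. The endpoints are at most $3R$ apart, and summing the geometric series gives \eqref{chain}.

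\smallskip\noindent\textbf{Step 3: $S(\rho)\le C\rho^\beta$.}
The numbers $A_n=\sup S/h_{1/n}$ are finite and nondecreasing. Suppose that $A_n\to\infty$. Choose $\rho_n$ with $\e_n:=S(\rho_n)\ge\frac12A_nh_{1/n}(\rho_n)$. Then $\rho_n^\beta/\e_n\to0$. So $\rho_n\to0$, and $\e_n\to0$ by Step 1.

Take a pair $x_n,y_n$ as in the definition of $S(\rho_n)$, with $|q(x_n)-q(y_n)|\ge\e_n/2$. Rescale at the boundary point nearest to $x_n$, with $q_0=q(x_n)$ and $\e=\e_n$. Write $d_n,Q_n,w_n$ for the resulting functions. Since $h_\eta(\lambda\rho)\le(\lambda^\beta+\lambda^{-s/2})h_\eta(\rho)$, \eqref{chain} gives
\begin{equation}\label{Qn}
|Q_n(x)-Q_n(y)|\le C\Big(d_n(x)^{-s/2}+d_n(y)^{-s/2}+\big(|x-y|+d_n(x)+d_n(y)\big)^\beta\Big).
\end{equation}
As $Q_n(x_n/\rho_n)=0$, condition \eqref{Q} holds. By \eqref{res} and $\beta\le s-\sigma$, we have $\cL u_{\rho_n}=o(\e_n)$ locally uniformly in $H$.

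So Proposition \ref{lin} applies in setting (B) along a subsequence. The weak$^*$ limit $w$ of $w_n$ solves $L_Uw=0$, and it satisfies \eqref{gr} by \eqref{wQ} and \eqref{Qn}. Proposition \ref{LL} gives $w=cU$. By Proposition \ref{lin}(b) and \eqref{wQ}, $Q_n\to c$ locally uniformly in $H$. This contradicts $Q_n(x_n/\rho_n)=0$ and $|Q_n(y_n/\rho_n)|\ge1/(2\sup q)$. Hence $A_n$ is bounded, and the claim follows.

\smallskip\noindent\textbf{Step 4: conclusion.}
By \eqref{chain} with $\eta=0$,
\begin{equation}\label{fin}
|q(x)-q(y)|\le C\big(|x-y|+d(x)+d(y)\big)^\beta .
\end{equation}
This gives the continuous extension and \eqref{main}. For the remaining assertions, it suffices to consider $|x-y|<\rho/4$ with $\rho=d(x)$ small. By \eqref{fin} and $u\in C^s(\R^N)$,
$$|q(x)-q(y)|\le C\min\{\rho^\beta,(|x-y|/\rho)^s\}\le C|x-y|^{s\beta/(s+\beta)}.$$
If $\beta<m$, rescale so that $x$ becomes $e_N$, with $q_0=q(x)$ and $\e=\rho^\beta$. Condition \eqref{Q} follows from \eqref{fin}, and $w(e_N)=0$. Proposition \ref{inner} gives $|w(z)|\le C|z-e_N|^\beta$ in $B_{1/4}(e_N)$. In that ball $|\nabla d_\rho-e_N|\le C\rho$, so
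$$\e\,d_\rho^s|Q|\le\e|w|+|U-d_\rho^s|\le C\e|z-e_N|^\beta+C\rho|z-e_N|.$$
Scaling back gives $|q(x)-q(y)|\le C|x-y|^\beta$. \qed

\section{Optimality result}\label{S7}
\noindent\textbf{Proof of Theorem \ref{T5}.} Put $b=s-\sigma$.

(i) Suppose that $q(x)-q(z)=o(|x-z|^b)$. Rescale at $z$ as in Section \ref{S6}, with $q_0=q(z)$, $\beta=b<s$ and $\e=\rho^b$. Then \eqref{Q} holds, and $w\to0$ locally uniformly as $\rho\to0$ by \eqref{wQ}. By Proposition \ref{lin}(a), $\e^{-1}\cL u_\rho$ tends weakly$^*$ to $0$. But $\cL u\asymp d^{-\sigma}$, so \eqref{res} gives $\e^{-1}\cL u_\rho\ge c>0$ near $e_N$. This is a contradiction.

(ii) Let $\mu(\omega+i\xi)=0$. By Theorem \ref{T3} and its proof, $p>2$ and $\xi\ne0$. We correct the profile $t^s(1+\re t^{\omega+i\xi})$ by finitely many powers and logarithms. Functions of this type are used for a linear counterexample in \cite{AAC}.

\smallskip\noindent\textbf{Step 1: two algebraic facts.}
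Let $\cP_n$ be the space of real-valued finite combinations of $t^{n\omega+i\lambda}\log^jt$, with $\lambda\in\R$ and integers $j\ge0$. Then $\cP_n\cP_{n'}\subset\cP_{n+n'}$. Let $\chi$ be smooth, equal to $1$ near $0$ and to $0$ near $\infty$. Suppose that $n\omega\le s$. We claim that, as $t\to0$:
\begin{enumerate}
\item[(A)] if $f_i\in\cP_{n_i}$, $n_i\geq1$ and $\sum n_i=n$, then $\pv\int\prod_i\Theta_t[\chi f_i]\,d\Lambda\in\cP_n+O(t^s)$;
\item[(B$'$)] for every $g\in\cP_n$ there is $f\in\cP_n$ with $\cA(\chi f)=g+O(t^s)$.
\end{enumerate}
By \eqref{Lam}, changing $\chi$ affects these integrals only by $O(t^s)$.

If $n\omega<s$, we can even remove $\chi$ at a cost $O(t^s)$. Then (A) holds because $\Theta_t[f_i](\tau)$ is a finite sum of elements of $\cP_{n_i}$ multiplied by functions of $\tau$. Claim (B$'$) follows from $\cA(t^z\log^jt)=\partial_z^j(\mu(z)t^z)$, since the zeros of $\mu$ have finite order.

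Let $n\omega=s$, and expand the product in (A). The preceding argument applies to every term except the one containing all the factors $(\chi f_i)(t\tau)$, on $\tau>2$. Its density is $-\tau^{-1-s}+O(\tau^{-1-2s})$. The argument applies to the $O$-part as well. The leading part gives $-t^s\int_{2t}^\infty\prod_i(\chi f_i)(r)\,r^{-1-s}dr$, which lies in $\cP_n$ for small $t$. This proves (A).

The same splitting shows that $\mu_0(z)=\mu(z)+2^{z-s}/(s-z)$ extends holomorphically to $\re z<2s$. It also shows that for $\re z=s$,
$$\cA(\chi t^z\log^jt)=\partial_z^j(\mu_0(z)t^z)-t^s\int_{2t}^1r^{z-1-s}\log^jr\,dr+O(t^s).$$
For $z\ne s$ this equals $\partial_z^j(\mu(z)t^z)+O(t^s)$, with $\mu$ continued meromorphically. For $z=s$ it is $t^s$ times a polynomial in $\log t$ of degree exactly $j+1$, up to $O(t^s)$. This proves (B$'$).

\smallskip\noindent\textbf{Step 2: the profile.}
Let $n_0=\lfloor b/\omega\rfloor\geq1$. Set $\iota=1$ if $\sigma>0$, and $\iota=0$ if $\sigma=0$. With $P_n\in\cP_n$ to be chosen for $n\geq2$, put
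$$F=t_+^s(1+f),\qquad f=\chi\cdot\big(P_1+\dots+P_{n_0}-\iota t^b\big),\qquad P_1=t^\omega\cos(\xi\log t).$$
Once the $P_n$ are fixed, we rescale $\chi$ so that $|f|+t|f'|/s\le\frac12$. Then $F$ is increasing and $s$-H\"older continuous. By the mean value theorem,
\begin{equation}\label{mv}
|\Theta_t[f](\tau)|\le\sup\big\{|f(r)|+r|f'(r)|/s:\ 0<r\le t\max\{1,\tau\}\big\}\le\tfrac12 .
\end{equation}

In \eqref{IF}, expand $(1+\Theta_t[f])^{p-1}$ by Taylor's formula to order $n_0$. Assign the weight $n\omega$ to $P_n$ and the weight $b$ to $t^b$. Apply the first inequality of \eqref{mv} to each factor. The Taylor remainder and the monomials of total weight greater than $b$ are then $O(\min\{1,t\max\{1,\tau\}\}^{b'})$, for some $b'>b$ with $b'\ne s$. Their $C^1[\frac12,2]$ norms are $O(t^{b'})$. By \eqref{Lam} they contribute $O(t^{b'}+t^s)$. Hence (A) gives
$$t^s\cI F=\sum_{n=1}^{n_0}\big[(p-1)\cA(\chi P_n)+R_n\big]-\iota(p-1)\cA(\chi t^b)+O(t^{b'}+t^s).$$
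Here $R_1=0$, and $R_n\in\cP_n$ depends only on $P_1,\dots,P_{n-1}$. The first bracket is $O(t^s)$ because $\mu(\omega+i\xi)=0$. By (B$'$) we choose $P_2,\dots,P_{n_0}$ successively so that every bracket is $O(t^s)$. Thus, as $t\to0$,
\begin{equation}\label{prof}
\cI F\sim(p-1)|\mu(b)|\,t^{-\sigma}\ \text{ if }\sigma>0,\qquad\cI F=O(1)\ \text{ if }\sigma=0 .
\end{equation}

\smallskip\noindent\textbf{Step 3: the ball.}
Let $\psi_1$ be a concave $C^2$ function on $\R^N$ equal to $1-|x|$ for $|x|\ge\frac12$. Put $\psi=R\psi_1(\cdot/R)$, $\Omega=B_R$ and $u=F(\psi)$. Then $u\asymp d^s$, and $u/d^s$ has the stated expansion. Since $p>2$ and $u\in C^2(\Omega)$, the function $\cL u$ is locally bounded and is given by the principal value.

Let $l$ be the tangent affine function of $\psi$ at $x\in\Omega$. Then $u\le F(l)$, with equality at $x$. As $l(0)\ge R/2$, we have $F(l)\ge cR^s$ on at least half of $B_{3R}\setminus B_{2R}$, where $u=0$. By \eqref{prof},
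$$\cL u(x)\ge2c_N|\nabla\psi(x)|^{sp}(\cI F)(\psi(x))+cR^{-s}\ge cR^{-s}-C\ge1$$
for small $R$. With \eqref{curv2} and \eqref{prof}, this gives $\cL u\asymp d^{-\sigma}$ in $\Omega$.

Finally, $u^{1/s}$ is Lipschitz, so it lies in $W^{s,p}_0(\Omega)$. If $\sigma=\delta+s\gamma$, then $u$ is a weak solution of $(P)$ with $K=u^\gamma\cL u\asymp d^{-\delta}$. \qed

\appendix
\section{Appendix}
The following estimate combines \cite[Theorems 1.4, 3.2]{BLS} and \cite[Theorem 1.2]{GL} with a covering argument.

\begin{pro}\label{int}
Let $|\cL u|\le M$ in $B_{2R}=B_{2R}(x_0)$ and $0<\theta<\min\{1,\frac{sp}{p-1}\}$. Then
$$\|u\|_{L^\infty(B_R)}+R^\theta[u]_{C^\theta(B_R)}\le C\Big(R^{-N}\!\int_{B_{2R}}|u|^p\Big)^{\frac1p}+C\Big(R^{sp}M+R^{sp}\!\int_{B_{2R}^c}|u|^{p-1}d\nu_{x_0}\Big)^{\frac1{p-1}}.$$
\end{pro}

For $\phi\in C^2(\overline B_r(x))$ with $\nabla\phi(x)\ne0$, put $I_r\phi(x)=\pv\int_{B_r(x)}J(D\phi)d\nu_x$. Parts (i) and (iii) below are standard in the viscosity theory; see \cite{KKL}.

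\begin{Lem}\label{test}
Let $r\le1$. The constants below depend only on $N,s,p$, the indicated norms, and lower bounds for the gradients.
\begin{enumerate}
\item[(i)] $|I_r\phi(x)|\le Cr^{p(1-s)}$.
\item[(ii)] Let $V=V(x_N)$ be $C^3$ with $V'>0$, and let $\psi$ be $C^2$, both on $\overline B_r(x)$. For small $|\e|$, we have $|I_r(V+\e\psi)(x)-I_rV(x)|\le C|\e|r^{p(1-s)}$.
\item[(iii)] Let $u$ be continuous, with $\cL u\le A$ and $u\le\phi$ in $B_r(x)$, and $u(x)=\phi(x)$. Then $2I_r\phi(x)+2\int_{B_r(x)^c}J(Du)d\nu_x\le A$.
\end{enumerate}
\end{Lem}
\begin{proof}
(i) Write $y=x+z$ and subtract the odd function $J(-\nabla\phi(x)\cdot z)$. By \eqref{J}, the difference is at most $C|z|^2(|\nabla\phi(x)\cdot z|^{p-2}+|z|^{p-2})$. Integrate in polar coordinates.

(ii) Let $\phi=V+\e\psi$. Choose $\lambda=1+O(\e)$ and a rotation $T=\mathrm{Id}+O(\e)$ such that $\lambda(\phi(x+Tz)-\phi(x))$ and $V(x+z)-V(x)$ have the same gradient at $z=0$. These functions differ by $O(|\e||z|^2)$, and the second has modulus comparable to $|z_N|$. By \eqref{J}, their images under $J$ differ by at most $C|\e||z|^2(|z_N|^{p-2}+|z|^{p-2})$. Hence $|\lambda^{p-1}I_r\phi(x)-I_rV(x)|\le C|\e|r^{p(1-s)}$. Now use (i).

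(iii) Extend $\phi$ by $u$ outside $B_r(x)$. By (i), the principal value defining $\cL\phi$ converges uniformly near $x$. So it agrees with the weak value, and it is continuous with respect to the point and to small $C^2$ perturbations of $\phi$. Suppose that $\cL\phi(x)>A$. Then $\cL(\phi-\eta\chi)>A$ in a small ball $B$ around $x$, for a bump $\chi\in C_c^\infty(B)$ with $\chi(x)=1$ and small $\eta>0$. Lemma \ref{comp} gives $u(x)\le\phi(x)-\eta$, a contradiction.
\end{proof}

\begin{Lem}\label{hol}
Let $B$ be a ball, and let $V\in C^2(\overline{4B})$ have nonvanishing gradient and satisfy $\cL V=0$ in $2B$. Suppose that
$$\|u\|_{L^\infty(4B)}+\|\cL u\|_{L^\infty(2B)}+\sup_{x\in2B}\int_{(4B)^c}|J(Du)-J(DV)|\,d\nu_x\le M.$$
Then $[u]_{C^s(B)}\le C$, where $C$ depends only on $N,s,p,B,M$, $\|V\|_{C^2(4B)}$ and $\inf_{4B}|\nabla V|$.
\end{Lem}
\begin{proof}
For $x\in2B$, the integral $\int_{(4B)^c}J(DV)d\nu_x=-\pv\int_{4B}J(DV)d\nu_x$ is bounded by Lemma \ref{test}(i). Hence so is $\int_{(4B)^c}J(Du)d\nu_x$. By \eqref{sup}, $\cL(u\one_{4B})$ is bounded in $2B$. Apply Proposition \ref{int} to $u\one_{4B}$.
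\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AAC} N. Abatangelo, E. Affili, M. Cozzi, Optimal boundary regularity for mixed local and nonlocal equations, arXiv:2507.13711.
\bibitem{AGS} Adimurthi, J. Giacomoni, S. Santra, Positive solutions to a fractional equation with singular nonlinearity, J. Differential Equations 265 (2018).
\bibitem{AGW} R. Arora, J. Giacomoni, G. Warnault, Regularity results for a class of nonlinear fractional Laplacian and singular problems, arXiv:2009.11630.
\bibitem{BLS} L. Brasco, E. Lindgren, A. Schikorra, Higher H\"older regularity for the fractional $p$-Laplacian in the superquadratic case, Adv. Math. 338 (2018).
\bibitem{CMSS} A. Canino, L. Montoro, B. Sciunzi, M. Squassina, Nonlocal problems with singular nonlinearity, Bull. Sci. Math. 141 (2017).
\bibitem{CRT} M. G. Crandall, P. H. Rabinowitz, L. Tartar, On a Dirichlet problem with a singular nonlinearity, Comm. Partial Differential Equations 2 (1977).
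\bibitem{GL} P. Garain, E. Lindgren, Higher H\"older regularity for the fractional $p$-Laplace equation in the subquadratic case, arXiv:2310.03600.
\bibitem{Gr} G. Grubb, Fractional Laplacians on domains, a development of H\"ormander's theory of $\mu$-transmission pseudodifferential operators, Adv. Math. 268 (2015).
\bibitem{I} A. Iannizzotto, A survey on boundary regularity for the fractional $p$-Laplacian and its applications, arXiv:2411.03159.
\bibitem{IM1} A. Iannizzotto, S. Mosconi, Fine boundary regularity for the singular fractional $p$-Laplacian, arXiv:2402.02448.
\bibitem{IM2} A. Iannizzotto, S. Mosconi, On boundary regularity for the fractional $p$-Laplacian with unbounded reactions, arXiv:2607.28436.
\bibitem{IMP} A. Iannizzotto, S. Mosconi, N. S. Papageorgiou, On the logistic equation for the fractional $p$-Laplacian, Math. Nachr. 296 (2023).
\bibitem{IMS1} A. Iannizzotto, S. Mosconi, M. Squassina, Global H\"older regularity for the fractional $p$-Laplacian, Rev. Mat. Iberoam. 32 (2016).
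\bibitem{IMS2} A. Iannizzotto, S. Mosconi, M. Squassina, Fine boundary regularity for the degenerate fractional $p$-Laplacian, J. Funct. Anal. 279 (2020).
\bibitem{KKL} J. Korvenp\"a\"a, T. Kuusi, E. Lindgren, Equivalence of solutions to fractional $p$-Laplace type equations, J. Math. Pures Appl. 132 (2019).
\bibitem{Ny} K. Nystr\"om, Boundary Harnack inequalities for the fractional $p$-Laplacian in Reifenberg flat domains, arXiv:2610.21689.
\bibitem{RS1} X. Ros-Oton, J. Serra, The Dirichlet problem for the fractional Laplacian: regularity up to the boundary, J. Math. Pures Appl. 101 (2014).
\bibitem{RS2} X. Ros-Oton, J. Serra, Regularity theory for general stable operators, J. Differential Equations 260 (2016).
\bibitem{Sa} O. Savin, Small perturbation solutions for elliptic equations, Comm. Partial Differential Equations 32 (2007).
\end{thebibliography}
\end{document}
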